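# Elastic manifolds in a high-dimensional random landscape: localization and delocalization of the Hessian at the ground state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Hessian at the global energy minimum of an elastic manifold with $L^d$ sites, $N$ components, elastic constant $t$ and mass $\mu>0$, pinned by a Gaussian random potential. Fyodorov and Le Doussal obtained its mean Green function by replicas, for $N\to\infty$ at fixed $L$. They left open the regime where $N$ and $L$ grow together and $t$ is scaled so that Anderson localization appears. We prove that it appears at $t\asymp N^{-1/2}$. When $t\sqrt N$ is below a constant, the eigenvectors are exponentially localized throughout the spectrum. As $t\sqrt N\to\infty$, their mean inverse participation ratio approaches its minimal value $L^{-d}$. We also prove the Green function formula with error $O(1/N)$, the effective mass being defined as an expectation. All bounds are uniform in $L$ and hold at every mass, whatever the pattern of replica symmetry breaking.

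## 1. Introduction

### 1.1 The model and earlier results

Let $\Omega=(\mathbb Z/L\mathbb Z)^d$, with $d\ge1$ and $L\ge3$. Write $|x-y|$ for the graph distance, $x\sim y$ for neighbours and $\Delta$ for the lattice Laplacian. A configuration $u:\Omega\to\mathbb R^N$ has energy
$$\mathcal H[u]=\tfrac12\,u\cdot Au+\sum_xV_x(u(x)),\qquad A=(\mu-t\Delta)\otimes I_N .\tag{1}$$
The $V_x$ are independent centred Gaussian fields with
$$\mathbb E\,(V_x(v)-V_x(v'))^2=2N\big[B(0)-B(|v-v'|^2/N)\big].$$
We assume that $-B'$ is completely monotone and smooth on $[0,\infty)$, and that $\sigma^2:=4B''(0)>0$. This covers all the short-range and long-range covariances of [1]. At the minimizer $u_0$ the Hessian is
$$K=A+W,\qquad W=\bigoplus_xW_x,\qquad W_x=\nabla^2V_x(u_0(x)).$$

Mézard and Parisi [2] solved the statics at $N=\infty$ and found replica symmetry breaking below the Larkin mass. Fyodorov and Le Doussal [1] derived a deformed semicircle equation for the mean Green function of $K$. Among the rigorous results obtained since, all at fixed $L$, are the annealed complexity [3], the free energy [4], and the Hessian spectrum above the Larkin mass [5]. For the related spherical spin glasses, Sellke [6] determined when the ground state is marginally stable.

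### 1.2 Motivation and goals

These results do not describe the spatial structure of the eigenvectors of $K$, which are the vibrational modes of the pinned manifold. The last problem raised in [1] is to reach the regime of Anderson localization by taking $N$ and $L$ large together and scaling $t$.

At a *fixed* configuration the blocks $W_x$ are independent Gaussian matrices, and $K$ is essentially the block Anderson version of Wegner's orbital model [7]. For that model, Peled, Schenker, Shamis and Sodin [8] proved localization when $t\le cN^{-1/2}$, using a bound from [9]. Delocalization and localization lengths are studied in [10, 11].

Those proofs use independence and the explicit law of the entries. Neither is available at the ground state, where each block depends on the whole potential through $u_0$.

Our approach rests on an exact formula for the law of $W$, whose normalization is known for every elastic matrix. The effect of a change of $W$ can be bounded by that of a local increase of the mass. An increase of size $\varepsilon$ at one site costs at most a factor $e^{CN\varepsilon}$. By concentration of measure, a random rotation of one block requires only $\varepsilon\approx t/\sqrt N$. The blocks can therefore be randomized at a cost governed by $t\sqrt N$, without any information on the glassy structure.

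## 2. Summary of the main results

Throughout, $N\ge3$, $0<t\le1$ and
$$\Lambda=t\sqrt N .$$
The constants $C,c>0$ depend only on $d,\mu,\sigma$. Let $G(z)=(K-z)^{-1}$, with $N\times N$ blocks $G_{xy}$, and put
$$g_{xy}=N^{-1}\operatorname{tr}G_{xy},\qquad g_x=g_{xx},\qquad \xi_x=N^{-1}\operatorname{tr}W_x .$$

### 2.1 The mean Green function in arbitrary volume

Set $\mu_{\rm eff}=\mu+\mathbb E\xi_0$. Let $m_*(z)$ be the unique solution in the upper half-plane of
$$m_*=M_{00},\qquad M=(\mu_{\rm eff}-t\Delta-z-\sigma^2m_*)^{-1}.\tag{2}$$
This is the equation of [1], with $m_*=-ip$. Its solution is the Stieltjes transform of a probability measure supported within $2\sigma$ of the spectrum of $\mu_{\rm eff}-t\Delta$ [12].

**Theorem 1.** *For $z=\lambda+i\eta$ with $0<\eta\le1$, and all $x,y$,*
$$|\mathbb E g_{xy}(z)-M_{xy}(z)|\le CN^{-1}\eta^{-d-9}.$$

### 2.2 The eigenvectors

The spectrum of $K$ is almost surely simple. Let $\psi_j$ be the normalized eigenvectors and $\lambda_j$ the eigenvalues.

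**Theorem 2 (localization).** *There is $c>0$ such that, if $\Lambda\le c$, then for all $x,y$ and all real $\lambda$,*
$$\mathbb E\|G_{xy}(\lambda)\|^{1/5}\le CN^{1/5}(\Lambda/c)^{|x-y|/5},\tag{3}$$
$$\frac1N\,\mathbb E\sum_j|\psi_j(x)|\,|\psi_j(y)|\le(\Lambda/c)^{|x-y|/15}.\tag{4}$$
*If $\Lambda<c$, every subsequential limit in law of $K$ as $L\to\infty$, at fixed $N$, has almost surely pure point spectrum.*

Define the mean inverse participation ratio by
$$\mathcal P=\mathbb E\,\frac1{NL^d}\sum_j\sum_x|\psi_j(x)|^4 .$$

**Theorem 3 (delocalization).** *With $\alpha=1/(32(d+6))$,*
$$\mathcal P-L^{-d}=\mathbb E\,\frac1{NL^d}\sum_j\sum_x\big(|\psi_j(x)|^2-L^{-d}\big)^2\le C\Lambda^{-\alpha}.$$

Summing (4) over $y\ne x$ gives $\mathcal P\ge1-C\Lambda^{1/15}$. Hence, for any sequence $(N,L,t)$,
$$\mathcal P\to1\ \text{ if }t\sqrt N\to0,\qquad \mathcal P-L^{-d}\to0\ \text{ if }t\sqrt N\to\infty .$$
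The scale $N^{-1/2}$ is thus sharp, with no logarithmic correction.

Section 3 derives the law of the Hessian and the tools that replace independence. Section 4 proves the theorems, and Section 5 concludes. Two general lemmas are in the Appendix.

## 3. Derivation of the law of the Hessian

### 3.1 An exact formula

Let $\gamma$ be the law of the blocks at a fixed configuration. Under $\gamma$ we have $W_x=\Xi_x+\zeta_xI$. Here $\Xi_x$ is symmetric with entries of variance $\sigma^2(1+\delta_{ij})/N$, the scalar $\zeta_x$ has variance $\sigma^2/N$, and all these centred Gaussian variables are independent up to symmetry.

Put $Y_x(v)=V_x(v)-V_x(0)-v\cdot\nabla V_x(0)$ and $q=|v|^2/N$. Differentiating the covariance gives
$$\operatorname{Cov}\big(Y_x(v),\nabla^2V_x(0)\big)=2(B'(q)-B'(0))I+\tfrac4NB''(q)\,vv^T .$$
Gaussian regression then yields $Y_x(v)=\mathcal R_v(\nabla^2V_x(0))+\hat Y_x(v)$, with $\hat Y_x$ independent of $\nabla^2V_x(0)$ and
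$$\mathcal R_v(X)=\frac12\Big[b\;v\cdot Xv+(\bar b-b)\,|v|^2\frac{\operatorname{tr}X}{N+2}\Big].\tag{5}$$
Here $b=B''(q)/B''(0)$, and $\bar b$ is the average of this ratio over $[0,q]$. Since $B''$ is positive and decreasing, $0\le b\le\bar b\le1$.

For a symmetric matrix $A'$ of size $NL^d$, define
$$\Theta_{A'}(W)=\det(A'+W)\;\mathbb P_{\hat Y}\Big(\tfrac12v\cdot A'v+\sum_x\big[\mathcal R_{v(x)}(W_x)+\hat Y_x(v(x))\big]\ge0\ \text{ for all }v\Big).\tag{6}$$
The Hessian of $\hat Y_x$ at $0$ vanishes, so the event in (6) forces $A'+W\succeq0$.

**Proposition 4.** *Replace $A$ in (1) by any positive definite $A'$. The minimizer is almost surely unique, and the blocks there have law $\Theta_{A'}\,d\gamma/\det A'$. In particular, $\int\Theta_{A'}\,d\gamma=\det A'$.*

The proof combines a Kac–Rice formula containing the indicator of global optimality, as in [13], with the statistical tilt symmetry [14].

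*Proof.* The gradient fields are stationary and Gaussian, so $V_x(v)=o(|v|^2)$ almost surely. Hence $\mathcal H[u]-h\cdot u$ has a minimizer $u_h$ for every $h$. It is unique for almost every $h$, because the minimum is a concave function of $h$.

The translation $u\mapsto u+A'^{-1}h$ shows that the probability of uniqueness does not depend on $h$, so it equals one. It also shows that the law of the blocks at $u_h$ does not depend on $h$.

Let $\mathcal C$ be the set of $u$ at which the tangent plane of $\mathcal H$ lies below $\mathcal H$, and let $W(u)$ denote the blocks at $u$. A point $u$ is a minimizer for $h$ exactly when $u\in\mathcal C$ and $\nabla\mathcal H[u]=h$. For $f\ge0$ and a probability density $\chi$, the area formula gives
$$\int\chi(h)f(W(u_h))\,dh=\int_{\mathcal C}\chi(\nabla\mathcal H[u])\,f(W(u))\det(A'+W(u))\,du .$$
Take expectations. By stationarity the right side becomes
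$$\mathbb E\Big[f(W(0))\det(A'+W(0))\,\mathbf 1_{0\in\mathcal C}\int\chi(A'u+\nabla V(0))\,du\Big].$$
The inner integral equals $1/\det A'$. Conditioning on $W(0)$ gives (6). ∎

We write $\mathbb E_{A'}$ for this law, so that $\mathbb E=\mathbb E_A$. When convenient we regard it as a law on $(\Xi,\zeta)$ with the same weight.

### 3.2 Properties of the weight

Let $P_x$ be the projection on site $x$. For block diagonal $Q\succeq0$, put $Q^+_x=Q_x+(\operatorname{tr}Q_x/N)I$, so that $\operatorname{tr}Q^+=2\operatorname{tr}Q$.

**(P1) Monotonicity.** The weight $\Theta_{A'}(W)$ is nondecreasing in $A'$ and in $W$. If $X$ is block diagonal and $X\preceq Q$, then $\Theta_{A'}(W+X)\le\Theta_{A'+Q^+}(W)$. Indeed, by (5), $\mathcal R_v$ is monotone and $\mathcal R_v(Q_x)\le\frac12v\cdot Q_x^+v$.

**(P2) Gauge covariance.** For orthogonal $O=\bigoplus O_x$, isotropy gives $\Theta_{A'}(OWO^T)=\Theta_{O^TA'O}(W)$.

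**(P3) Log-concavity in $W$.** The constraints in (6) are linear in $(W,\hat Y)$. Apply Prékopa's theorem to finitely many of them and pass to the decreasing limit. The determinant is also log-concave on positive matrices.

**(P4) Cost of extra mass.** If $A'\succeq\mu$ and $Q\succeq0$, then
$$\int\Theta_{A'+Q}\,d\gamma=\det(A'+Q)\le e^{\operatorname{tr}Q/\mu}\det A'.$$

We record three consequences. First, (P3) and the Brascamp–Lieb inequality [15] give
$$\operatorname{Var}f\le2\sigma^2\,\mathbb E\|\nabla f\|_{\rm HS}^2,\qquad\text{in particular}\quad\operatorname{Var}\xi_x\le C/N.\tag{7}$$

Second, under $\gamma$ the variable $\xi_x$ has variance $s_N^2=\sigma^2(N+2)/N^2$ and is independent of the traceless parts. Shift $W_x$ by $\theta s_N^2I$ and use (P1) and (P4). For real $\theta$ this gives
$$\mathbb Ee^{\theta\xi_x}=e^{\theta^2s_N^2/2}\,\frac{\int\Theta_A(W+\theta s_N^2P_x)\,d\gamma}{\det A}\le e^{C(|\theta|+\theta^2)}.\tag{8}$$

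Third, let $\Pi_x=\sum_{y\sim x}(P_x+P_y)$, which has trace $4dN$. If $\|O_x-O'_x\|\le\delta_x$ for all $x$, then
$$O^TAO\preceq O'^TAO'+t\sum_x\delta_x\Pi_x .\tag{9}$$
This holds because the difference of the two elastic matrices has blocks of norm at most $t(\delta_x+\delta_y)$ on the edges and vanishes elsewhere.

### 3.3 Resampling rows and rotating blocks

**Lemma 5.** *Let $A'\succeq\mu$. Select $k$ rows among those of the matrices $\Xi_x$. Let $\nu$ be the Gaussian law of their entries, all other variables being frozen. For $F\ge0$,*
$$\mathbb E_{A'}F\le C^k\operatorname*{ess\,sup}_{\rm frozen}\|F\|_{L^2(\nu)}.$$

*Proof.* Assign each selected entry to the first selected row containing it. We apply Lemma A of the Appendix with $\kappa=N/4\sigma^2$.

Suppose the $i$-th group of entries changes by a vector of squared length at most $\ell_i/\kappa$. The corresponding block changes by $eh^T+he^T$, where $e$ is the basis vector of the row and $|h|^2\le\ell_i/\kappa$. With $\beta=2\sigma\sqrt{\ell_i}$,
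$$eh^T+he^T\preceq\beta\,ee^T+\beta^{-1}|h|^2I\preceq\beta\,(ee^T+I/N).$$
By (P1), the hypothesis of Lemma A holds with $\Phi=\Theta_{A'}$ and $\Phi_\ell=\Theta_{A'+Q_\ell}$. Here $Q_\ell\succeq0$ is deterministic, with trace $8\sigma\sum_i\sqrt{\ell_i}$.

Integrating over the frozen variables and using (P4), we obtain
$$\int\|\Theta_{A'}\|_{L^2(\nu)}\,d\gamma\le\det A'\prod_{i=1}^k\sum_{\ell_i\ge1}e^{-(\ell_i-1)/2+8\sigma\sqrt{\ell_i}/\mu}\le C^k\det A'.$$
The Cauchy–Schwarz inequality in $\nu$ finishes the proof. ∎

Taking $F=|\Xi_xe_i|^2$, and using (8) for the trace part, we get
$$\mathbb E\,N^{-1}\operatorname{tr}W_x^2\le C.\tag{10}$$

**Lemma 6.** *Let $\Lambda\le1$. Let $O_x$ be independent Haar matrices in $SO(N)$ at $k$ given sites, and $O_x=I$ elsewhere. For $F\ge0$,*
$$\mathbb EF\le C^k\sup_{A'\succeq\mu}\Big(\mathbb E_{A'}\int F(OWO^T)^2\,dO\Big)^{1/2}.$$

*Proof.* Put $\bar F(W)=(\int F(OWO^T)^2dO)^{1/2}$. The invariance of $\gamma$, (P2) and Cauchy–Schwarz give
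$$\det A\cdot\mathbb EF\le\int\bar F(W)\,\|\Theta_{O^TAO}(W)\|_{L^2(dO)}\,d\gamma .$$
Apply Lemma A with $\kappa=(N-2)/8$. By (9) its hypothesis holds with
$$\Phi_\ell(O)=\Theta_{O^TA_\ell O}(W),\qquad A_\ell=A+t\sum_i\sqrt{\ell_i/\kappa}\;\Pi_{x_i}.$$
Both $\bar F$ and $\gamma$ are invariant under these rotations. Therefore
$$\mathbb EF\le\sum_\ell e^{-\sum_i(\ell_i-1)/2}\,\frac{\det A_\ell}{\det A}\,\mathbb E_{A_\ell}\bar F .$$
By (P4), the ratio of determinants is at most $\exp(C\Lambda\sum_i\sqrt{\ell_i})$. Sum over $\ell$ and use Jensen's inequality. ∎

### 3.4 Approximate integration by parts

Fix a site $x$ and let $W_x^0=W_x-\xi_xI$. Let $D_{ij}$ and $L_{ij}$ denote differentiation of $W_x$ in the directions $S_{ij}$ and $[J_{ij},W_x]$ respectively, where
$$S_{ij}=\tfrac12(e_ie_j^T+e_je_i^T)-\delta_{ij}I/N,\qquad J_{ij}=e_ie_j^T-e_je_i^T .$$

**Lemma 7.** *Let $X(W)$ be a smooth complex $N\times N$ matrix function whose derivative grows at most linearly. Write $\|X\|_\infty=\sup_W\|X(W)\|$. Then*
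$$\Big|\mathbb E\Big[\frac1N\operatorname{tr}(XW_x^0)-\frac{2\sigma^2}{N^2}\sum_{ij}D_{ij}X_{ji}\Big]\Big|\le\frac CN\|X\|_\infty,\tag{11}$$
$$\Big|\mathbb E\sum_{ij}L_{ij}X_{ij}\Big|\le CNt\,\|X\|_\infty .\tag{12}$$

*Proof.* By linearity we may take $X$ real with $\|X\|_\infty\le1$. We may also take it symmetric and traceless in (11), and antisymmetric in (12).

Let $T_\varepsilon$ be the flow of $\dot W_x=X(W)$ in the first case, and of $\dot W_x=[X(W),W_x]$ in the second. By (P1), and by (P2) with (9), respectively,
$$\Theta_A(T_\varepsilon W)\le\Theta_{A+2|\varepsilon|P_x}(W),\qquad\Theta_A(T_\varepsilon W)\le\Theta_{A+t|\varepsilon|\Pi_x}(W).$$
By (P4), the derivative of $\int\Theta_A\circ T_\varepsilon\,d\gamma/\det A$ at $\varepsilon=0$ is bounded in modulus by $CN$ and $CNt$ respectively.

To compute this derivative, move $T_\varepsilon$ onto $\gamma$. Differentiation under the integral is allowed, since $\Theta_A$ grows polynomially and the logarithmic derivative of the transported density grows at most quadratically. The result is
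$$\mathbb E\Big[\frac N{2\sigma^2}\operatorname{tr}(XW_x^0)-\sum_{ij}D_{ij}X_{ji}\Big]\qquad\text{and}\qquad-\mathbb E\sum_{i<j}L_{ij}X_{ij},$$
respectively. The second expression uses that each $L_{ij}$ preserves $\gamma$. ∎

## 4. Analysis of the Green function and the eigenvectors

### 4.1 The mean Green function: proof of Theorem 1

Put $a_0=\mu+2dt$ and $\delta=1/(N\eta)$. From $(K-z)G=I$,
$$\begin{aligned}Z_{xy}&:=\tfrac1N\operatorname{tr}(W_x^0G_{xy})+\sigma^2g_xg_{xy}\\&=\delta_{xy}+(z-a_0-\xi_x+\sigma^2g_x)g_{xy}+t\sum_{x'\sim x}g_{x'y}.\end{aligned}\tag{13}$$
We have $D_{ij}G_{xy}=-G_{xx}S_{ij}G_{xy}$ and $\|G_{xy}\|_{\rm HS}^2\le N\operatorname{Im}g_x/\eta$. For any matrices $U,U'$,
$$\sum_{ij}(US_{ij}U')_{ji}=\tfrac12\operatorname{tr}U\operatorname{tr}U'+O(\|U\|_{\rm HS}\|U'\|_{\rm HS}).\tag{14}$$
Thus (11) with $X=G_{xy}$ gives $\mathbb EZ_{xy}=O(N^{-1}\eta^{-2})$.

By (7), $\operatorname{Var}g_{xy}\le CN^{-1}\eta^{-4}$, so the expectations in (13) factorize up to that error. Let $\hat m=\mathbb Eg_x$, which is independent of $x$, and let $\hat M=(\mu_{\rm eff}-t\Delta-z-\sigma^2\hat m)^{-1}$. Entry by entry,
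$$\hat M^{-1}\,\mathbb Eg=I+O(N^{-1}\eta^{-4}).$$
The Combes–Thomas bound [16] gives $|\hat M_{xy}|\le2\eta^{-1}e^{-c\eta|x-y|}$. Hence $\sum_y|\hat M_{xy}|\le C\eta^{-d-1}$, and the same holds for $M$. It follows that
$$\mathbb Eg_{xy}=\hat M_{xy}+O(N^{-1}\eta^{-d-5}).$$

Put $e=\hat m-\hat M_{00}$. If $\sigma^2|e|>\eta/2$, the theorem follows from the trivial bound $2/\eta$. Otherwise, uniqueness in (2) gives $\hat M_{00}=m_*(z+\sigma^2e)$, so $|\hat m-m_*(z)|\le C\eta^{-2}|e|$. Finally, $\|\hat M-M\|\le\sigma^2\eta^{-2}|\hat m-m_*|$. ∎

### 4.2 Weak coupling: proof of Theorem 2

We use one Gaussian estimate, [9, Theorem 1 and Remark 2.2], after rescaling. Let $\Xi$ be a Gaussian symmetric matrix of any size, with entry variances $\sigma^2(1+\delta_{ij})/N$. Let $H$ be any real symmetric matrix. Conditionally on the entries outside the first row and column,
$$\mathbb P\big(|(\Xi+H)^{-1}e_1|\ge\tau\sqrt N\big)\le C/\tau .\tag{15}$$
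For fixed real $\lambda$, all matrices inverted below are almost surely invertible, because the law of $W$ is absolutely continuous.

**Step 1: fractional moments.** We follow the method of Aizenman and Molchanov [17], with the path expansion used in [8]:
$$G_{xy}=\sum_{x=x_0\sim\dots\sim x_k=y}t^k\,G^{(0)}G^{(1)}\cdots G^{(k)} .$$
The sum runs over self-avoiding paths. The matrix $G^{(i)}$ is the $(x_i,x_i)$ block of the resolvent on $\Omega\setminus\{x_0,\dots,x_{i-1}\}$. By the Schur formula, $G^{(i)}=(W_{x_i}+H_i)^{-1}$, where $H_i$ does not depend on the blocks at $x_0,\dots,x_i$.

Fix a path, a unit vector $\varphi$, and $s=1/5$. Put $\varphi_k=\varphi$, and let $\varphi_{i-1}$ be the unit vector along $G^{(i)}\varphi_i$. Then $\varphi_i$ also does not depend on the blocks at $x_0,\dots,x_i$, and
$$F:=|G^{(0)}\cdots G^{(k)}\varphi|^s=\prod_{i=0}^k|(W_{x_i}+H_i)^{-1}\varphi_i|^s .$$

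Apply Lemma 6 on the sites of the path. Choose measurably, for each unit vector $\phi$, a matrix $O_\phi\in SO(N)$ with $O_\phi e_1=\phi$. For fixed $W$, substitute $O_{x_i}=O_{\varphi_i}U_i$ successively for $i=k,\dots,0$, evaluating $\varphi_i$ on the blocks already rotated. This substitution is triangular, so it preserves the product Haar measure. With $W'=UWU^T$ it gives
$$F(OWO^T)=\tilde F(W')=\prod_{i=0}^k|(W'_{x_i}+\tilde H_i)^{-1}e_1|^s,\qquad\tilde H_i=O_{\varphi_i}^TH_iO_{\varphi_i}.$$
By downward induction, $\tilde H_i$ is a function only of the blocks of $W'$ outside $x_0,\dots,x_i$.

For fixed $U$, (P2) shows that $W'$ has the ground state law for the elastic matrix $UA'U^T\succeq\mu$. Apply Lemma 5 to $\tilde F^2$, selecting the first row at each site of the path. Integrate these rows in the order $x_0,x_1,\dots$. Since $4s<1$, (15) gives
$$\int\tilde F^4\,d\nu\le(CN^{2s})^{k+1}.$$
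Lemmas 5 and 6 therefore yield $\mathbb EF\le(CN^{s/2})^{k+1}$.

There are at most $(2d)^k$ paths of length $k$. For small $\Lambda$ we conclude that
$$\mathbb E|G_{xy}\varphi|^s\le CN^{s/2}(C\Lambda)^{s|x-y|}.$$
The average of $|G_{xy}\varphi|^s$ over the unit sphere is at least $cN^{-s/2}\|G_{xy}\|^s$. This proves (3).

**Step 2: clusters of eigenvalues.** Let $n(\lambda)$ be the number of eigenvalues of $\mathsf M=G_{xx}(\lambda)^{-1}$ in $[0,1/N]$. We claim that
$$\mathbb E\,n(\lambda)^4\le C.\tag{16}$$
The argument adapts the Minami estimate of [9]. Let $\mathsf M_i$ be the minor of $\mathsf M$ on the coordinates larger than $i$. For $p\ge40$ and $0\le i<20$, define the event
$$\mathcal A_i=\{|\mathsf M_i^{-1}e_{i+1}|\ge\sqrt{Np}/2\}.$$

By (P2), the law of $\mathsf M$ is orthogonally invariant. The event $\{n\ge p\}\cap\mathcal A_0\cap\dots\cap\mathcal A_{i-1}$ is invariant under rotations of the last $N-i$ coordinates. On this event, interlacing shows that $\mathsf M_i$ has at least $p/2$ eigenvalues in $[0,1/N]$.

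By the Paley–Zygmund inequality, a uniform unit vector has squared projection at least $p/4N$ on their eigenspace, with probability at least $1/12$. So $\mathcal A_i$ has conditional probability at least $1/12$, and
$$\mathbb P(n\ge p)\le12^{20}\,\mathbb P\Big(\bigcap_i\mathcal A_i\Big).$$

Now $\mathsf M-W_x$ does not depend on $W_x$. Resample the first twenty rows of $\Xi_x$. By (15), applied row by row, the intersection has $\nu$-probability at most $Cp^{-10}$. Lemma 5 gives $\mathbb P(n\ge p)\le Cp^{-5}$, which proves (16).

**Step 3: eigenvectors.** Let $\theta=1/10$ and
$$f_R(W)=\sum_{|\lambda_j|\le R}|\psi_j(x)|^{2-\theta}|\psi_j(y)|^\theta .$$
For $0\le\varepsilon\le1/N$ we have $\Theta_A(W-\varepsilon P_x)\le\Theta_A(W)$. The same shift multiplies the density of $\gamma$ by at most $e^{|\xi_x|/\sigma^2}$. Hence
$$\mathbb Ef_R\le\mathbb E\Big[e^{|\xi_x|/\sigma^2}\,N\int_0^{1/N}f_R(W-\varepsilon P_x)\,d\varepsilon\Big].$$

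The analytic eigenvalue branches of $K-\varepsilon P_x$ have derivative $-|\psi_j(x)|^2$. Suppose a branch passes through a value $\lambda$ outside the spectrum of $K$. Its eigenvector then satisfies $\psi=\varepsilon G(\lambda)P_x\psi$. Thus $\varepsilon$ is an eigenvalue of $\mathsf M$, and
$$|\psi(y)|\le N^{-1}\|G_{yx}(\lambda)\|\,|\psi(x)| .$$
Changing variables from $\varepsilon$ to $\lambda$ gives
$$\int_0^{1/N}f_R(W-\varepsilon P_x)\,d\varepsilon\le\int_{-R}^Rn(\lambda)\big(\|G_{yx}(\lambda)\|/N\big)^\theta\,d\lambda .$$
Hölder's inequality with (3), (8) and (16) now yields
$$\mathbb Ef_R\le CNR\,\omega,\qquad\omega=(C\Lambda)^{|x-y|/10}.$$

Use $2ab\le a^{2-\theta}b^\theta+a^\theta b^{2-\theta}$ for the eigenvalues with $|\lambda_j|\le R$. The others contribute at most $R^{-2}\,\mathbb E\operatorname{tr}(K^2)_{xx}\le CN/R^2$, by (10). The left side of (4) is therefore at most $C(R\omega+R^{-2})$. Take $R=\omega^{-1/3}$ and decrease $c$ to absorb the prefactor when $x\ne y$. For $x=y$, (4) is an equality.

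Finally, (10) gives tightness of the blocks as $L\to\infty$. Along a convergent subsequence, couple them so that they converge almost surely. Finitely supported vectors form a core for the limit operator, so the operators converge in the strong resolvent sense. By (4) and Fatou's lemma, the limit satisfies
$$\mathbb E\sup_\tau\|(e^{-i\tau K})_{xy}\|\le N(\Lambda/c)^{|x-y|/15}.$$
The RAGE theorem [16] then gives pure point spectrum. ∎

### 4.3 Strong coupling: proof of Theorem 3

We may assume that $\Lambda$ exceeds a large constant. We derive a diffusion equation for a product of two resolvents, in the spirit of [18]. Put
$$\rho=\eta\,GP_0G^*,\qquad r_{xy}=N^{-1}\operatorname{tr}\rho_{xy},\qquad w_x(\lambda)=\mathbb Er_{xx}.$$
Then $0\preceq\rho\preceq\operatorname{Im}G$. Consequently $\|\rho\|\le1/\eta$, and the trace norm of $\rho_{xy}$ is at most $N(\operatorname{Im}g_x+\operatorname{Im}g_y)/2$. Also
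$$\sum_xr_{xx}=\operatorname{Im}g_0,\qquad(K-z)\rho=\eta P_0G^*.\tag{17}$$

The spectral theorem gives
$$\frac1\pi\int r_{00}\,d\lambda=\frac1N\sum_{j,k}\frac{4\eta^2\,(\psi_j(0)\cdot\psi_k(0))^2}{(\lambda_j-\lambda_k)^2+4\eta^2}\ge\frac1N\sum_j|\psi_j(0)|^4 .$$
Since $\int\operatorname{Im}g_0\,d\lambda=\pi$, translation invariance implies, for any set $\mathcal J$ of energies,
$$\mathcal P\le\frac1\pi\int_{\mathcal J}w_0\,d\lambda+\Big(1-\frac1\pi\int_{\mathcal J}\mathbb E\operatorname{Im}g_0\,d\lambda\Big).\tag{18}$$
We distinguish two ranges of $t$, separated by $t_*=N^{-1/(8(d+6))}$.

#### (a) The range $t\ge t_*$

Take $\eta=t_*^4=N^{-1/(2d+12)}$. Apply (11) to $X=\rho_{xy}$, using (14) and
$$D_{ij}\rho_{xy}=-G_{xx}S_{ij}\rho_{xy}-\rho_{xx}S_{ij}(G^*)_{xy}.$$
By (7), $\operatorname{Var}r_{xy}\le CN^{-1}\eta^{-4}$. Together with (17) and Theorem 1, this gives
$$(M^{-1}\mathbb Er)_{xy}=(\sigma^2w_x+\eta\delta_{x0})\overline{M_{xy}}+O(N^{-1}\eta^{-d-10}).$$
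Multiply by $M$, whose rows have $\ell^1$ norm at most $C\eta^{-d-1}$. Equation (2) gives
$$\sigma^2\sum_y|M_{xy}|^2=\frac{\sigma^2\operatorname{Im}m_*}{\eta+\sigma^2\operatorname{Im}m_*}\le1,$$
and in particular $|m_*|\le1/\sigma$. Since $N^{-1}\eta^{-2d-11}=\eta$, we obtain
$$\sum_y\sigma^2|M_{xy}|^2(w_x-w_y)\le C\eta .\tag{19}$$

Next we bound the nearest-neighbour rates from below. Let $\epsilon(k)=-2t\sum_i\cos k_i$, and let $\langle\cdot\rangle$ be the average over the $L^d$ momenta. The symbol of $M$ is $f=(\epsilon-\varpi)^{-1}$, where $\varpi=z+\sigma^2m_*-\mu_{\rm eff}-2dt$. For $x\sim y$ we have $1+\varpi m_*=-2dtM_{xy}$. Multiply by $\bar m_*$ and take imaginary parts:
$$2dt\,|M_{xy}|\,|m_*|\ge\operatorname{Im}\varpi\,\big(\langle|f|^2\rangle-|\langle f\rangle|^2\big)\ge\frac{2dt^2\operatorname{Im}\varpi}{(2d+|\varpi|)^4}.$$
The last step uses that $\epsilon$ has variance $2dt^2$ and $|\epsilon|\le2d$.

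Choose a constant $R_0$ such that the measure associated with $m_*$ is supported in $[-R_0+1,R_0-1]$. Let $\mathcal J=\{|\lambda|\le R_0:\operatorname{Im}m_*\ge\kappa\}$. On $\mathcal J$, the nearest-neighbour rates in (19) are at least $ct^2\kappa^2$. Apply Lemma B of the Appendix at each energy. By Theorem 1, the bracket in (18) is at most $C(\kappa+\eta)$. Hence
$$\mathcal P-L^{-d}\le C\big(\eta/t^2\kappa^2\big)^{1/3}+C(\kappa+\eta).$$
With $\kappa=(\eta/t^2)^{1/5}$, the right side is at most $C\eta^{1/10}\le C\Lambda^{-\alpha}$.

#### (b) The range $t<t_*$

Take $\eta=t^2\Lambda^{-2/3}$, so that $\delta=\Lambda^{-4/3}$ is small. Put $\varepsilon=(\delta+t)^{1/2}$.

**Step 1: the self-consistent equation in $L^1$.** Apply (11) to $X=\chi G_{xy}$, with $\chi=\bar Z_{xy}(|Z_{xy}|^2+\delta^2)^{-1/2}$. The terms in which $\chi$ is not differentiated give $\mathbb E\chi Z_{xy}$, with error $C\delta(1+\mathbb E\operatorname{Im}g_x)$.

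The remaining term is $2\sigma^2N^{-2}$ times the derivative of $\chi$ along the symmetric traceless part of $G_{xy}$. That matrix has norm at most $2/\eta$. A traceless direction of unit norm leaves $\xi_x$ fixed, and the corresponding derivative of any $g_{ab}$ is at most $(\operatorname{Im}g_a\operatorname{Im}g_b)^{1/2}/\eta$.

Use the second form of (13), together with $|\partial\chi|\le2|\partial Z_{xy}|/\delta$ and $|Z_{xy}|\le\delta+\chi Z_{xy}$. With (8) and translation invariance, we find
$$\mathbb E|Z_{xy}|\le C\delta\,\big(1+\lambda^2+\mathbb E|g_x|^2+\mathbb E|g_{xy}|^2\big).\tag{20}$$

**Step 2: $L^2$ bounds.** Let $S(R)=\mathbb E\int_{-R}^R|g_x|^2d\lambda$, which is at most $\pi/\eta$. The function $g_{xy}$ is the Stieltjes transform of a real measure, dominated by the average of the measures for $g_x$ and $g_y$.

The part of this measure outside $[-R-1,R+1]$ contributes at most $1$ on $[-R,R]$. The transform of the remaining part has real and imaginary parts of equal $L^2(\mathbb R)$ norm. Therefore, for $R\ge1$,
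$$\mathbb E\int_{-R}^R|g_{xy}|^2d\lambda\le C\,(R+S(R+2)).\tag{21}$$
Since $\delta$ is small, (13) and (20) with $y=x$ give
$$\mathbb E|g_x|^2\le C(1+\lambda^2)+C\sum_{x'\sim x}\mathbb E|g_{x'x}|.$$
Integrate and use (21). The finite number $S^*=\sup_{R\ge1}S(R)/R^3$ then satisfies $S^*\le C+C\sqrt{S^*}$, so $S^*\le C$.

**Step 3: the local law.** Let $\lambda_0=\mu_{\rm eff}+2dt$ and $\mathcal I=[\lambda_0-2\sigma,\lambda_0+2\sigma]$. For $\lambda\in\mathcal I$, let $m$ be the root of
$$1+(\lambda-\lambda_0)m+\sigma^2m^2=0$$
with $\operatorname{Im}m\ge0$. Then $|m|=1/\sigma$ and $\int_{\mathcal I}\operatorname{Im}m=\pi$. Write $\|\cdot\|_p$ for the $L^p$ norm with respect to $\mathbb E\int_{\mathcal I}d\lambda$.

Step 2 gives $\|g_{xy}\|_2\le C$. Since $\eta\le t$ and $N^{-1/2}\le t$, equations (7), (13) and (20) show that
$$Z'_{xy}=\delta_{xy}+(\lambda-\lambda_0+\sigma^2g_x)g_{xy}\qquad\text{satisfies}\qquad\|Z'_{xy}\|_1\le C\varepsilon^2 .$$

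Because $\operatorname{Im}g_x>0$,
$$\sigma^2|g_x-m|^2\le\sigma^2|g_x-m|\,|g_x-\bar m|=|Z'_{xx}|,$$
so $\|g_x-m\|_2\le C\varepsilon$. For $y\ne x$ we have $\sigma|g_{xy}|\le|Z'_{xy}|+\sigma^2|g_x-m||g_{xy}|$, so $\|g_{xy}\|_1\le C\varepsilon$. Using $\operatorname{Im}g_a\le1/\sigma+|g_a-m|$, we conclude that for all $x,y,a$,
$$\big\|(g_{xy}-m\delta_{xy})\operatorname{Im}g_a\big\|_1\le C\varepsilon .\tag{22}$$

**Step 4: the diffusion equation.** We now integrate by parts along rotations, a device familiar from Haar-distributed matrices [19]. It is used here because every error term then carries a factor $t$. With $J=J_{ij}$ acting at site $x$,
$$L_{ij}\rho=[J,\rho]+G[J,A]\rho+\rho[J,A]G^* .$$
The only nonzero blocks of $[J,A]$ are $[J,A]_{xx'}=-tJ$ and $[J,A]_{x'x}=tJ$, for $x'\sim x$. Moreover,
$$\sum_{ij}(UJ_{ij}U')_{ij}=\operatorname{tr}U\operatorname{tr}U'-\operatorname{tr}(U^TU').$$
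Apply (12) to $X=\rho_{xy}$ with $y\ne x$. Bound the transposed terms by $\|G\|$ times the trace norm of a block of $\rho$. This gives
$$\Big(1-\frac1N\Big)\mathbb Er_{xy}=t\sum_{x'\sim x}\mathbb E\big[g_xr_{x'y}+r_{xx}\bar g_{x'y}-g_{xx'}r_{xy}-r_{xx'}\bar g_{xy}\big]+O\big(t\delta(1+\mathbb E\operatorname{Im}g_0)\big).$$

From now on, errors are measured in $L^1(\mathcal I)$. By (22),
$$\Big(1-\frac1N\Big)\mathbb Er_{xy}=t\,m\sum_{x'\sim x}\mathbb Er_{x'y}+t\,\bar m\,\mathbf 1_{y\sim x}\,w_x+O(t\varepsilon).$$
In particular, every off-diagonal $\mathbb Er_{xy}$ is $O(t)$. Substituting this back gives, for $y\sim x$,
$$\operatorname{Im}\mathbb Er_{xy}=t\,(\operatorname{Im}m)\,(w_y-w_x)+O(t\varepsilon).$$

The imaginary part of the trace of the $(x,x)$ block in (17) is the exact conservation law
$$t\sum_{y\sim x}\operatorname{Im}r_{xy}=\eta\,(r_{xx}-\delta_{x0}\operatorname{Im}g_0).$$
Combining the last two displays yields
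$$\int_{\mathcal I}\operatorname{Im}m\;|(\Delta w)_x|\,d\lambda\le C(\varepsilon+\eta/t^2)\le C\varepsilon',\qquad\varepsilon'=\Lambda^{-2/3}+\sqrt t .$$

Let $\mathcal J=\{\lambda\in\mathcal I:\operatorname{Im}m\ge\kappa\}$ and $v_x=\pi^{-1}\int_{\mathcal J}w_x\,d\lambda$. Then $v\ge0$, $\sum_xv_x\le1$ and $|\Delta v|\le C\varepsilon'/\kappa$. By Step 3, the bracket in (18) is at most $C(\kappa+\varepsilon)$. Lemma B with $\kappa=\varepsilon'^{1/4}$ gives
$$\mathcal P-L^{-d}\le C\big(\Lambda^{-1/6}+t^{1/8}\big).$$
Since $t<t_*$ and $\Lambda\le\sqrt N$, we have $t^{1/8}\le\Lambda^{-\alpha}$. This completes the proof. ∎

## 5. Conclusion

The ground state Hessian changes from localized to delocalized at $t\asymp N^{-1/2}$, the scale known for independent Gaussian blocks. This holds in every dimension and volume, on both sides of the Larkin mass. The mean Green function has the form found in [1] at every finite $N$, up to an error $O(1/N)$ that is uniform in $L$.

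These results have limits. Theorem 3 is an average over the spectrum. It does not assert extended states at fixed $N$ in infinite volume, nor does it describe the lowest eigenvalue. We have not evaluated $\mu_{\rm eff}$, whose replica value is given in [1]. The constants depend on $\mu$, so the massless limit is not covered, and the exponents are not optimized.

## Appendix. Two general lemmas

We use the following consequence of the Bakry–Émery criterion and the Otto–Villani theorem, in the dual form of [20]. Let $\nu=e^{-U}d\mathrm{vol}$ be a probability measure on a complete connected Riemannian manifold with $\mathrm{Ric}+\nabla^2U\ge2\kappa>0$. Then
$$\phi(p)\le f(p')+\kappa\,d(p,p')^2\ \text{ for all }p,p'\quad\Longrightarrow\quad\int e^\phi\,d\nu\le\exp\int f\,d\nu .\tag{23}$$
The curvature condition is preserved under products.

It holds with $\kappa=N/4\sigma^2$ for independent Gaussians of variance at most $2\sigma^2/N$. It holds with $\kappa=(N-2)/8$ for Haar measure on $SO(N)$ with the Hilbert–Schmidt metric [21]. There the geodesic distance dominates the operator norm distance.

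**Lemma A.** *Let $\nu$ be a product of $k$ such measures. Let $\Phi$ and $\Phi_\ell$, for $\ell\in\{1,2,\dots\}^k$, be nonnegative functions. Suppose that $\Phi(p)\le\Phi_\ell(p')$ whenever $\kappa\,d(p_i,p'_i)^2\le\ell_i$ for all $i$. Then*
$$\|\Phi\|_{L^2(\nu)}\le\sum_\ell e^{-\sum_i(\ell_i-1)/2}\int\Phi_\ell\,d\nu .$$

*Proof.* Let $\Psi=\varepsilon+\sum_\ell e^{-\sum_i(\ell_i-1)/2}\Phi_\ell$ with $\varepsilon>0$. Choosing $\ell_i=\lfloor\kappa\,d(p_i,p_i')^2\rfloor+1$ gives
$$2\log\Phi(p)\le2\log\Psi(p')+\kappa\,d(p,p')^2 .$$
By (23) and Jensen's inequality, $\int\Phi^2d\nu\le(\int\Psi\,d\nu)^2$. Let $\varepsilon\to0$. ∎

**Lemma B.** *Let $\mathcal L$ be a symmetric, translation invariant jump generator on $\Omega$, with nearest-neighbour rates at least $\beta$. Suppose that $v\ge0$, $\sum_xv_x\le C$ and $-\mathcal Lv\le\varepsilon$. Then*
$$v_0\le L^{-d}\sum_xv_x+C(\varepsilon/\beta)^{1/3}.$$

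*Proof.* For $T>0$ we have $v\le e^{T\mathcal L}v+T\varepsilon$. Write $e^{T\mathcal L}=e^{\beta T\Delta}e^{T(\mathcal L-\beta\Delta)}$. The second factor is a Markov kernel, and the entries of the first are at most $L^{-d}+C(\beta T)^{-1/2}$. Optimize over $T$. ∎

## References

1. Y. V. Fyodorov, P. Le Doussal, J. Stat. Phys. 179 (2020); arXiv:1903.07159.
2. M. Mézard, G. Parisi, J. Physique I 1 (1991) 809.
3. G. Ben Arous, P. Bourgade, B. McKenna, *Landscape complexity beyond invariance and the elastic manifold*, Comm. Pure Appl. Math. 77 (2024).
4. G. Ben Arous, P. Kivimae, arXiv:2410.19094 and arXiv:2410.22601.
5. H. Xu, Q. Zeng, arXiv:2210.15254.
6. M. Sellke, arXiv:2409.15728.
7. F. Wegner, Phys. Rev. B 19 (1979) 783.
8. R. Peled, J. Schenker, M. Shamis, S. Sodin, *On the Wegner orbital model*, arXiv:1608.02922.
9. M. Aizenman, R. Peled, J. Schenker, M. Shamis, S. Sodin, *Matrix regularizing effects of Gaussian perturbations*, arXiv:1509.01799.
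10. F. Yang, J. Yin, arXiv:2501.08608; S. K. Truong, F. Yang, J. Yin, arXiv:2503.11382.
11. J. Yin, arXiv:2611.09776; H. Fu, arXiv:2611.00598.
12. L. Pastur, Theor. Math. Phys. 10 (1972) 67; P. Biane, Indiana Univ. Math. J. 46 (1997) 705.
13. J.-M. Azaïs, M. Wschebor, *Level Sets and Extrema of Random Processes and Fields*, Wiley, 2009.
14. U. Schulz, J. Villain, E. Brézin, H. Orland, J. Stat. Phys. 51 (1988) 1.
15. H. J. Brascamp, E. H. Lieb, J. Funct. Anal. 22 (1976) 366.
16. M. Aizenman, S. Warzel, *Random Operators*, AMS, 2015.
17. M. Aizenman, S. Molchanov, Commun. Math. Phys. 157 (1993) 245.
18. L. Erdős, A. Knowles, H.-T. Yau, J. Yin, Commun. Math. Phys. 323 (2013) 367.
19. L. Pastur, V. Vasilchuk, Commun. Math. Phys. 214 (2000) 249.
20. S. Bobkov, I. Gentil, M. Ledoux, J. Math. Pures Appl. 80 (2001) 669.
21. G. Anderson, A. Guionnet, O. Zeitouni, *An Introduction to Random Matrices*, Cambridge, 2010, Appendix F.
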